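\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\vol}{{\rm vol}\,}
\newcommand{\ess}{{\rm ess}}
\newcommand{\En}{\mathcal E}
\newcommand{\II}{{\rm II}}

\begin{document}

\title{On half-lines and gaps in the spectrum of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Weyl criterion of Charalambous and Lu with the optimal exponent, and their theorem on the essential spectrum under a necessary and sufficient condition. With no curvature assumption, we show that equality in Brooks' bound at a positive exponential rate forces the essential spectrum to be a half-line. We also open a gap at any prescribed energy by an arbitrarily small perturbation of the hyperbolic plane, and answer two questions of Mari, Ranieri, Sampaio and Vit\'orio in the negative.
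\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, $M$ is a connected, complete, noncompact Riemannian manifold of dimension $n\geq2$, and $\Delta$ is its self-adjoint Laplacian on $L^2(M)$. We write $\lambda_0$ and $\lambda_\ess$ for the infima of the spectrum $\sigma(-\Delta)$ and of the essential spectrum $\sigma_\ess(-\Delta)$. We fix $p\in M$ and set $r=d(p,\cdot)$ and $V(R)=\vol\{r<R\}$. Our subject is the question of when $\sigma_\ess(-\Delta)$ is the whole half-line $[\lambda_\ess,\infty)$.

For nonnegative Ricci curvature the spectrum is $[0,\infty)$. This was proved by Donnelly~\cite{Don} in the case of maximal volume growth and by J.~Wang~\cite{Wang} in general, and Lu and Zhou~\cite{LZ} extended it to asymptotically nonnegative Ricci curvature. Charalambous and Lu~\cite{CL} then found a Weyl criterion that requires only an $L^1$ bound on $\Delta u+\lambda u$, and so can be applied to functions of $r$. Under condition~\eqref{crit} below, it locates the spectrum up to an error of order $\delta^{1/3}$, as does its later version in~\cite{CL2}. Our first result gives the correct order.

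\begin{thm}\label{thmA}
Let $M$ be any Riemannian manifold, let $\Delta$ be its Friedrichs Laplacian, and let $\lambda,\delta>0$. If a nonzero function $u$ in the domain of $\Delta$ satisfies
\begin{equation}\label{crit}
\|u\|_{L^\infty}\,\|\Delta u+\lambda u\|_{L^1}\leq\delta\,\|u\|_{L^2}^2,
\end{equation}
then there is $t\in\sigma(-\Delta)$ with
\[
|\sqrt t-\sqrt\lambda|\leq\sqrt{3\delta}.
\]
If such functions exist with support outside any given compact set, then $t$ can be taken in $\sigma_\ess(-\Delta)$. For every $0<\delta\leq\lambda$, the first assertion becomes false if $\sqrt{3\delta}$ is replaced by $\sqrt\delta/8$.
\end{thm}

The main geometric theorem of~\cite{CL} concerns the case $c=0$ of the condition
\begin{equation}\label{lap}
\limsup_{r\to\infty}\Delta r\leq c\quad\text{in the sense of distributions},
\end{equation}
where $c\geq0$. By Riccati comparison, \eqref{lap} holds if $\liminf_{r\to\infty}{\rm Ric}(\n r,\n r)\geq-c^2/(n-1)$ off the cut locus. The theorem says that the spectrum is $[0,\infty)$ when $c=0$, provided that $\vol M$ is infinite or $\vol M-V(R)$ does not decay exponentially.

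For $c>0$ the closest result is due to Mari, Ranieri, Sampaio and Vit\'orio~\cite{MRSV}. Using Green's functions, they proved that the spectrum is $[(n-1)^2/4,\infty)$ if $\lambda_0=(n-1)^2/4$ and ${\rm Ric}\geq-(n-1)G(r)$, where $G$ decreases to $1$ and $G-1$ is integrable.

We show that this phenomenon does not depend on curvature. Set
\[
\mu=\liminf_{R\to\infty}\frac{\log V(R)}{R}
\qquad\text{or}\qquad
\mu=\liminf_{R\to\infty}\frac{-\log(\vol M-V(R))}{R}
\]
according as $\vol M$ is infinite or finite. Brooks' inequality~\cite{B1,B2}, in the form given in~\cite{Ku}, states that $\lambda_\ess\leq\mu^2/4$.

\begin{thm}\label{thmB}
Suppose that $0<\mu<\infty$. For every $\lambda\geq\mu^2/4$ there is $t\in\sigma_\ess(-\Delta)$ with
\[
|\sqrt t-\sqrt\lambda|\leq4\sqrt\lambda\,\sqrt{1-4\lambda_\ess/\mu^2}.
\]
In particular, if $\lambda_\ess=\mu^2/4$, then $\sigma_\ess(-\Delta)=[\mu^2/4,\infty)$.
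\end{thm}

With a separate argument for $c=0$, this gives the following characterization.

\begin{thm}\label{thmC}
Suppose that~\eqref{lap} holds, and that $\vol M=\infty$ if $c>0$. Then $\sigma_\ess(-\Delta)=[c^2/4,\infty)$ if, and only if, $\lambda_\ess=c^2/4$.
\end{thm}

Under the hypotheses of~\cite{CL} we have $\mu=0$, hence $\lambda_\ess=0$, so Theorem~\ref{thmC} contains their theorem. It also covers manifolds whose volume decays exponentially. For $c=n-1$ it removes the integrability condition from~\cite{MRSV} and uses only the radial Ricci curvature. See Remark~\ref{rem}, which includes the version for a single end.

One might hope that an asymptotically nonnegative radial Ricci curvature suffices by itself. This is true for $n=2$ by~\cite{LZ}, and it is false in every higher dimension.

\begin{thm}\label{thmD}
For every $n\geq3$ there is a complete noncompact $n$-manifold of finite volume, with a point $p$, such that ${\rm Ric}(\n r,\n r)\geq0$ everywhere off $p$ and its cut locus, and $\sigma_\ess(-\Delta)=\emptyset$.
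\end{thm}

It was conjectured in~\cite{CL} that a lower Ricci bound always makes the essential spectrum connected. Lott's surfaces of finite area with infinitely many gaps~\cite{Lott} show that this fails. So do the examples of Post~\cite{Post} and of Schoen and Tran~\cite{ST}, which have bounded geometry and at least any given finite number of gaps. What remained of the conjecture was posed as Questions 1 and 2 of~\cite{MRSV}. Assume that ${\rm Ric}\geq-(n-1)$.
\begin{enumerate}
\item[(Q1)] If $\vol M=\infty$, does $\sigma(-\Delta)$ contain a half-line?
\item[(Q2)] If $\lambda_0>0$, does $\sigma(-\Delta)$ contain a half-line $[C(n,\lambda_0),\infty)$?
\end{enumerate}
Both answers are negative. In the next two theorems, closeness of metrics means uniform closeness together with any prescribed number of covariant derivatives.

\begin{thm}\label{thmE}
For every $n\geq2$ there are metrics of bounded geometry on $\R\times\mathbb T^{n-1}$, arbitrarily close to the flat product metric, whose spectrum is purely essential and nowhere dense.
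\end{thm}

These metrics have $\mu=\lambda_\ess=0$, so the last assertion of Theorem~\ref{thmB} does not extend to $\mu=0$.

\begin{thm}\label{thmF}
For every $E>1/4$ there are conformal metrics on the hyperbolic plane, arbitrarily close to the hyperbolic metric, such that $E\notin\sigma(-\Delta)$ and there is essential spectrum on both sides of $E$.
\end{thm}

\begin{cor}\label{corG}
Let $n\geq2$, $0<\lambda<(n-1)/4$ and $C>0$. There is a complete $n$-manifold of bounded geometry with ${\rm Ric}\geq-(n-1)$, $\lambda_0=\lambda$ and $[C,\infty)\not\subset\sigma(-\Delta)$.
\end{cor}

For surfaces the answer to (Q2) is thus complete: the constant exists only at the maximal value $\lambda_0=1/4$. For $n\geq3$ we do not decide the range $(n-1)/4\leq\lambda_0<(n-1)^2/4$. Nor do we decide whether a single manifold with $\lambda_0>0$ and a lower Ricci bound can have gaps at arbitrarily high energies.

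\section{A Sharp Form of the Weyl Criterion}

Let $H=-\Delta$, with form $\En(u,v)=\int\n u\cdot\n\bar v$ on $H^1_0(M)$. Norms and inner products without subscripts are those of $L^2$. For $\lambda>0$ and $u,v\in H_0^1(M)$ set
\[
\|v\|_\lambda^2=\|\n v\|^2+\lambda\|v\|^2,\qquad
D_\lambda(u)=\sup_{\|v\|_\lambda=1}|\En(u,v)-\lambda(u,v)|.
\]
If $\nu_u$ is the spectral measure of $u$, the spectral theorem gives
\begin{equation}\label{defect}
D_\lambda(u)^2=\int_0^\infty\frac{(t-\lambda)^2}{t+\lambda}\,d\nu_u(t).
\end{equation}
The next lemma is a quantitative statement of the Weyl criterion for forms; compare~\cite{KL}.

\begin{lem}\label{weyl}
If $\|u\|=1$, there is $t\in\sigma(H)$ with $|\sqrt t-\sqrt\lambda|\leq D_\lambda(u)$. If $\|u_j\|=1$, $u_j\to0$ weakly and $\limsup D_\lambda(u_j)\leq\eps$, there is $t\in\sigma_\ess(H)$ with $|\sqrt t-\sqrt\lambda|\leq\eps$.
\end{lem}

\begin{proof}
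Since $(\sqrt t+\sqrt\lambda)^2\geq t+\lambda$, formula~\eqref{defect} gives $\|(\sqrt H-\sqrt\lambda)u\|\leq D_\lambda(u)$. Apply the classical Weyl criterion to $\sqrt H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
As in~\cite{CL}, we use that $\lambda(H+\lambda)^{-1}$ is a contraction for the $L^\infty$ norm~\cite[Section 1.3]{Dav}. By~\eqref{defect},
\[
D_\lambda(u)^2=\bigl((H-\lambda)u,\;u-2\lambda(H+\lambda)^{-1}u\bigr)
\leq3\|u\|_{L^\infty}\|(H-\lambda)u\|_{L^1}.
\]
Unit vectors whose supports leave every compact set tend weakly to zero, so Lemma~\ref{weyl} proves the first two assertions.

For the last one we rescale so that $\lambda=1$, and put $s=\delta/2$. On $\R/3\pi\Z$ let $w=1$ on $[0,2\pi]$ and $w=s$ on $(2\pi,3\pi)$. The monodromy of $(wu')'+k^2wu=0$, acting on $(u,wu')$, has trace
\[
-2\cos(2\pi\eta)\cos(\pi\eta)+(s+s^{-1})\sin(2\pi\eta)\sin(\pi\eta),\qquad\eta=k-1.
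\]
For $|\eta|\leq\sqrt s/5$ this is at most $4\pi^2/25<2$. The trace depends continuously on $w$ and $1/w$ in $L^1$. We can therefore make $w$ smooth, changing it only in $(2\pi,3\pi)$, so that $s\leq w\leq1$, $\int_{2\pi}^{3\pi}w\leq4s$, and the trace stays below $2$ for these $k$. For such $k$ there is no nonzero periodic solution.

Consider the torus with metric $dx^2+w(x)^2dy^2$, where the $y$-circle is so short that all nonconstant modes in $y$ have eigenvalues above $4$. It has no eigenvalue $t$ with $|\sqrt t-1|\leq\sqrt\delta/8$. Let $u=\cos x$ on $[0,2\pi]$ and $u=1$ elsewhere. Then $u\in C^{1,1}$ and $\Delta u+u$ is the indicator function of $\{2\pi<x<3\pi\}$. Hence
\[
\|u\|_{L^\infty}\|\Delta u+u\|_{L^1}\leq(4s/\pi)\|u\|^2\leq\delta\|u\|^2.\qedhere
\]
\end{proof}

As in~\cite{CL,EW}, our test functions will be an amplitude times a radial wave. Let $\rho=\pm r$, so that $|\n\rho|=1$ almost everywhere. For $k\in\R$, $u=e^{ik\rho}\phi$ and $v=e^{ik\rho}w$ with $\phi,w\in H^1_0(M)$, expanding the gradients gives
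\begin{equation}\label{mod}
\En(u,v)-k^2(u,v)=\En(\phi,w)+ikB(\phi,w),
\end{equation}
where
\[
B(\phi,w)=\int\n\rho\cdot(\phi\n\bar w-\bar w\n\phi).
\]
The next two sections estimate $B$ in two different ways. Neither requires a smoothing of $r$.

\section{Manifolds with Equality in Brooks' Bound}

Let $\rho=r$ if $\vol M=\infty$ and $\rho=-r$ otherwise. The amplitudes below are truncated exponentials, of the kind used in proofs of Brooks' inequality~\cite{B1,HKW}.

\begin{lem}\label{amp}
Let $\alpha>\mu/2$. There are real functions $\phi_j\in H^1_0(M)$ vanishing on $\{r\leq j\}$, and measurable sets $A_j$, such that
\[
\|\phi_j\|=1,\qquad\|\n\phi_j+\alpha1_{A_j}\phi_j\n\rho\|\to0.
\]
\end{lem}

\begin{proof}
Fix $j$ and let $\zeta=\min(1,(r-j)_+)$. It suffices to find $\phi$ and $A$ for which $Y=\n\phi+\alpha1_A\phi\n\rho$ has arbitrarily small norm relative to $\phi$.

If $\vol M=\infty$, take $j+1<R<R'$ with $e^{-\alpha(R'-R)}\leq1/2$, and set
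\[
\phi=\zeta\,\bigl(e^{-\alpha(r-R)_+}-e^{-\alpha(R'-R)}\bigr)_+,\qquad A=\{r>R\}.
\]
Then
\[
\|\phi\|^2\geq\tfrac14(V(R)-V(j+1)),\qquad
\|Y\|^2\leq V(j+1)+\alpha^2e^{-2\alpha(R'-R)}V(R').
\]
Choose first $R$ large, and then $R'$ using $\liminf e^{-2\alpha R'}V(R')=0$.

If $\vol M<\infty$, take $\phi=\zeta e^{\alpha\min(r,R)}$ and $A=\{r<R\}$ with $R>j+1$. Then $\phi\in H^1(M)=H^1_0(M)$ and $\|Y\|^2\leq e^{2\alpha(j+1)}\vol M$. On the other hand $\|\phi\|^2\geq e^{2\alpha R}(\vol M-V(R))$, which is unbounded in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Fix $\alpha>\mu/2$ and take $\phi_j,A_j$ from the lemma. Put $m_j=\int_{A_j}\phi_j^2\leq1$ and $X_j=\n\phi_j+\alpha\phi_j\n\rho$. Then
\[
\|\n\phi_j\|^2=\alpha^2m_j+o(1),\qquad\|X_j\|^2=\alpha^2(1-m_j)+o(1).
\]
Since $\phi_j\to0$ weakly, the spectral measures $\nu_j$ of $\phi_j$ satisfy $\nu_j([0,t])\to0$ for every $t<\lambda_\ess$. Thus $\liminf\alpha^2m_j\geq\lambda_\ess$. With $\eta=(\alpha^2-\lambda_\ess)^{1/2}$ we obtain
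\begin{equation}\label{X}
\|X_j\|\leq\eta+o(1).
\end{equation}
Moreover, by~\eqref{defect},
\begin{equation}\label{D}
\begin{split}
D_{\alpha^2}(\phi_j)^2&\leq\int|t-\alpha^2|\,d\nu_j\\
&=\|\n\phi_j\|^2-\alpha^2+2\int(\alpha^2-t)_+\,d\nu_j\leq2\eta^2+o(1).
\end{split}
\end{equation}

These two quantities control $B$. Indeed, substituting $\alpha\phi_j\n\rho=X_j-\n\phi_j$ in its first term and $\n\phi_j=X_j-\alpha\phi_j\n\rho$ in its second, we find
\[
\alpha B(\phi_j,w)=-\bigl[\En(\phi_j,w)-\alpha^2(\phi_j,w)\bigr]+\int X_j\cdot(\n\bar w-\alpha\bar w\n\rho).
\]
Let $\lambda=\alpha^2+k^2$, $u_j=e^{ik\rho}\phi_j$ and $v=e^{ik\rho}w$. By~\eqref{mod},
\begin{align*}
\En(u_j,v)-\lambda(u_j,v)={}&\Bigl(1-\frac{ik}\alpha\Bigr)\bigl[\En(\phi_j,w)-\alpha^2(\phi_j,w)\bigr]\\
&+\frac{ik}\alpha\int X_j\cdot(\n\bar w-\alpha\bar w\n\rho).
\end{align*}
By~\eqref{X} and~\eqref{D}, each term on the right has modulus at most $\alpha^{-1}\sqrt\lambda\,(\sqrt2\eta+o(1))\|w\|_{\alpha^2}$. Also
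\[
\|w\|_{\alpha^2}^2\leq2\|\n v\|^2+(2k^2+\alpha^2)\|v\|^2\leq2\|v\|_\lambda^2.
\]
Hence $\limsup D_\lambda(u_j)\leq4\sqrt\lambda\,\eta/\alpha$. By Lemma~\ref{weyl}, for every $\lambda\geq\alpha^2$ there is $t\in\sigma_\ess(-\Delta)$ with
\[
|\sqrt t-\sqrt\lambda|\leq4\sqrt\lambda\,\sqrt{1-\lambda_\ess/\alpha^2}.
\]
The essential spectrum is closed, so the theorem follows as $\alpha\downarrow\mu/2$.
\end{proof}

\section{Manifolds with an Asymptotic Upper Bound on $\Delta r$}

Condition~\eqref{lap} means that for each $\eps\in(0,1)$ there is an $R$ such that
\[
L(f):=\int\bigl(\n r\cdot\n f+(c+\eps)f\bigr)\geq0
\]
for all nonnegative Lipschitz functions $f$ with compact support in $\{r>R\}$. We let $\zeta=\min(1,(r-R-1)_+)$.

\begin{lem}\label{growth}
If~\eqref{lap} holds and $\vol M=\infty$, then $\mu\leq c$.
\end{lem}

\begin{proof}
Let $b>c+\eps$ and $f=\zeta\,(e^{-br}-e^{-bR'})_+$. On $\{R+2<r<R'\}$ the integrand of $L(f)$ is at most $-(b-c-\eps)e^{-br}$. The rest of the integral is bounded independently of $R'$. Hence $\int_Me^{-br}<\infty$, and so $\mu\leq b$.
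\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Only sufficiency needs proof. If $c>0$, then $c^2/4=\lambda_\ess\leq\mu^2/4\leq c^2/4$, and Theorem~\ref{thmB} applies.

Let $c=0=\lambda_\ess$. The use of a one-sided bound to control $\Delta r$ goes back to~\cite{Wang}; here it takes the form of a Cauchy--Schwarz inequality. By the decomposition principle~\cite{DL}, there is a real $\phi\in C_0^\infty(M)$, supported in $\{r>R+2+1/\eps\}$, with $\|\phi\|=1$ and $\|\n\phi\|\leq\eps$. Then $L(\phi^2)\leq3\eps$.

The Hermitian form $L(f_1\bar f_2)$ is nonnegative on Lipschitz functions with compact support in $\{r>R\}$, and $\phi=\zeta\phi$. Thus, for every compactly supported Lipschitz function $w$ on $M$,
\[
|L(\phi\bar w)|^2\leq L(\phi^2)\,L(|\zeta w|^2)\leq C\eps\|w\|_{H^1}^2
\]
with an absolute constant $C$. Taking $\rho=r$, we have
\[
B(\phi,w)=L(\phi\bar w)-\eps(\phi,w)-2\int\bar w\,\n r\cdot\n\phi,
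\]
so $|B(\phi,w)|\leq C\sqrt\eps\,\|w\|_{H^1}$. For $k>0$, identity~\eqref{mod} now gives $D_{k^2}(e^{ikr}\phi)\leq C(k)\sqrt\eps$. Letting $\eps\to0$ in Lemma~\ref{weyl}, we conclude that $k^2\in\sigma_\ess(-\Delta)$.
\end{proof}

\begin{remark}\label{rem}\rm
(a) Consider a metric $dr^2+h(r)^2g_{S^{n-1}}$ on $\R^n$ such that, for large $r$, the function $h$ is nonincreasing, at most $e^{-r}$, and constant on arbitrarily long intervals. The volume decays exponentially, so the theorem of~\cite{CL} does not apply. Theorem~\ref{thmC} does, since $\Delta r\leq0$ at infinity and $\lambda_\ess=0$.

(b) Let $U$ be an end of $M$. The proof of Theorem~\ref{thmB} applies without change to the Dirichlet Laplacian of $U$, with volumes measured in $U$. Its essential spectrum is contained in that of $M$ by the decomposition principle. Hence, if~\eqref{lap} holds with $c>0$ and some end of infinite volume has bottom of the essential spectrum at least $c^2/4$, then $[c^2/4,\infty)\subset\sigma_\ess(-\Delta)$. This contains the localized statement in~\cite{MRSV}.
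\end{remark}

\section{Nonnegative Radial Ricci Curvature and Discrete Spectrum}

We obtain the manifold of Theorem~\ref{thmD} by gluing the boundary of a Euclidean domain to itself. The seam is smoothed in the spirit of Perelman's gluing construction~\cite{Per}, in coordinates chosen so that the distance function does not change.

\subsection{The domain}
Let $f(x)=e^{-x^2/2}$ and
\[
\Omega=\{(x,y)\in\R\times\R^{n-1}:|y|\leq f(x)\},\qquad\Sigma=\pa\Omega.
\]
Let $p$ be the origin and, for now, let $r$ be the Euclidean distance to $p$. Put $\ell=(1+f'^2)^{1/2}$. The outward unit normal $\nu$ satisfies
\[
\n r\cdot\nu=\frac{(1+x^2)f}{r\ell}>0.
\]
The second fundamental form $\II$ of $\Sigma$, with the sign that makes it positive for a ball, has the eigenvalue $(1-x^2)f/\ell^3$ along the meridians and the eigenvalue $1/(f\ell)$ with multiplicity $n-2$. The tangential part $\n r^\top$ points along a meridian. Since $n\geq3$ and $f\leq1$,
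\begin{equation}\label{Q}
\begin{split}
Q&:=\II(\n r^\top,\n r^\top)+({\rm tr}\,\II)(\n r\cdot\nu)^2\\
&=\frac f{r^2\ell^3}\bigl[(1-x^2)(x^2+f^2)+(n-2)(1+x^2)^2\bigr]>0.
\end{split}
\end{equation}

The method of characteristics gives a smooth solution $r^*$ of $|\n r^*|=1$ near $\Sigma$ with $r^*=r$ and $\n r^*=\n r-2(\n r\cdot\nu)\nu$ on $\Sigma$. Set $u=(r^*+r)/2$ and $v=(r^*-r)/2$. Then $\n u\cdot\n v=0$, and $v$ is a defining function for $\Sigma$ which is positive inside $\Omega$. The flow of $\n v/|\n v|^2$ preserves $u$ and provides collar coordinates $(z,v)$, where $z\in\Sigma$ and $0\leq v<v_0(z)$. In these coordinates the Euclidean metric is $N(z,v)^2dv^2+\gamma(z,v)$, with $\gamma$ a metric in the $z$ variables, and
\begin{equation}\label{eik}
r=u(z)-v,\qquad N^{-2}+|du|^2_\gamma=1.
\end{equation}
We take the collar invariant under the antipodal map of $\R^n$.

\subsection{The metric}
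Choose a smooth even convex function $\varphi>0$ such that $\varphi(t)=|t|$ for $|t|\geq1$ and $\varphi''$ is nonincreasing on $[0,1]$. For $0\leq t\leq1$ we have $1-\varphi'(t)=\int_t^1\varphi''$ and $\varphi(t)-t\varphi'(t)=\int_t^1s\varphi''(s)\,ds$. Therefore
\begin{equation}\label{phi}
0\leq1-\varphi'\leq\varphi'',\qquad0\leq\varphi-t\varphi'\leq\varphi''.
\end{equation}
Given a smooth function $\eps(z)=\eps(-z)$ with $0<\eps<v_0/2$, set
\[
S(z,v)=\eps(z)\,\varphi\bigl(v/\eps(z)\bigr),\qquad g=N(z,S)^2dv^2+\gamma(z,S).
\]
This metric is Euclidean for $v\geq\eps(z)$, so it extends to all of $\Omega$.

\begin{lem}\label{ric}
We can choose $\eps$ so that $g$ is within a factor $2$ of the Euclidean metric, and $|\n r|_g=1$ and ${\rm Ric}_g(\n r,\n r)\geq0$ on $\Omega\setminus\{p\}$.
\end{lem}

\begin{proof}
The identity $|\n r|_g=1$ is~\eqref{eik} evaluated at $(z,S)$. In local coordinates, the components of $g$ and of $\n r$ are fixed smooth functions of $(z,S)$. Hence
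\[
{\rm Ric}_g(\n r,\n r)=\sum_{a,b}A^{ab}(z,S)\,S_{ab}+G(z,S,\pa_zS,\pa_vS),
\]
where $A^{ab}$ and $G$ are smooth and independent of the choice of $S$. The choice $S=v$ gives a flat metric, so $G(z,s,0,1)=0$ for all $z$ and $s$.

For a metric $N^2dv^2+\gamma$, second $v$-derivatives enter the Ricci tensor only through $-\pa_v^2\gamma/(2N^2)$ in the tangential directions, and through the trace of this tensor in the unit normal direction. For the Euclidean metric, $\pa_v\gamma=-2N\,\II$ at $v=0$. Thus $A^{vv}(z,0)=Q/N$, which is positive by~\eqref{Q}.

With $t=v/\eps\in[0,1]$, and indices $i,j$ referring to $z$, we compute
\begin{gather*}
S_v=\varphi',\quad S_i=\eps_i(\varphi-t\varphi'),\quad S_{vv}=\varphi''/\eps,\quad S_{vi}=-t\eps_i\varphi''/\eps,\\
S_{ij}=\eps_{ij}(\varphi-t\varphi')+t^2\eps_i\eps_j\varphi''/\eps.
\end{gather*}
Also $0<S\leq\eps$. If $|d\eps|$ and $|\n d\eps|$ are at most $1$, then~\eqref{phi} gives
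\[
{\rm Ric}_g(\n r,\n r)\geq\frac{\varphi''(t)}{\eps}\Bigl(A^{vv}(z,0)-C(z)(\eps+|d\eps|)\Bigr),
\]
where $C(z)$ is locally bounded and independent of $\eps$. All our requirements therefore hold once $\eps+|d\eps|+|\n d\eps|$ lies below a certain positive continuous function on $\Sigma$. A locally finite sum of even bump functions with small positive coefficients has this property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $M$ be obtained from $\Omega$ by identifying $z$ with $-z$ for $z\in\Sigma$. Near the seam, $M$ is the quotient of $\{|v|<v_0(z)\}$ by the free involution $(z,v)\mapsto(-z,-v)$. Since $S$ is smooth and invariant, $g$ is a smooth metric on $M$. It has finite volume.

The function $r$ descends to a proper $1$-Lipschitz function on $M$. So $M$ is complete and $r\leq d(p,\cdot)$. Along $\Sigma$ the field $-\n r$ points into $\Omega$, because $dv(-\n r)=N^{-2}>0$. Its flow lines thus remain in $\Omega$ and reach $p$ after length $r$. Hence $r=d(p,\cdot)$. The seam lies in the cut locus, since $r=u-|v|$ is not differentiable there. The curvature assertion now follows from Lemma~\ref{ric}.

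For the spectrum we compute in the Euclidean metric. The field $X={\rm sgn}(x)(\pa_x-x\,y\cdot\pa_y)$ is tangent to $\Sigma$ and satisfies $|X|\leq2$ and ${\rm div}X=-(n-1)|x|$ on $\Omega\cap\{x\neq0\}$. If a real $\phi\in C_0^\infty(M)$ vanishes on $\{|x|\leq R\}$, the divergence theorem gives
\[
(n-1)R\int_\Omega\phi^2\leq2\int_\Omega\phi\,X\cdot\n\phi\leq4\|\phi\|\,\|\n\phi\|.
\]
The metric $g$ is uniformly equivalent to the Euclidean one. So the bottom of the Dirichlet spectrum outside the compact set $\{|x|\leq R\}$ tends to infinity with $R$, and $\sigma_\ess(-\Delta)=\emptyset$ by~\cite{DL}.
\end{proof}

\section{Cylinders with Nowhere Dense Spectrum}

Here we adapt the limit-periodic constructions of Moser~\cite{Mo} and of Avron and Simon~\cite{AS} for Schr\"odinger operators. Lott~\cite{Lott} suggested a similar use of almost periodic coefficients for cusps of finite area.

\begin{proof}[Proof of Theorem~\ref{thmE}]
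Taking a product with $\mathbb T^{n-2}$ replaces the spectrum by a locally finite union of its translates, so we may assume $n=2$. Take the closure, in the Fr\'echet space $C_b^\infty(\R)$, of the real functions having an integer period. Let $\mathcal X$ be its open subset of functions with positive infimum. This is a Baire space.

For $\omega\in\mathcal X$, the spectrum of the metric $\omega(x)(dx^2+dy^2)$ on $\R\times(\R/2\pi\Z)$ is the locally finite union of the closed sets
\[
\sigma_m(\omega)=\{E:-\pa_x^2+m^2-E\omega\text{ is not invertible on }L^2(\R)\},\quad m=0,1,\dots
\]
For an open interval $I\subset(0,\infty)$, the set $\mathcal U_{m,I}=\{\omega:I\not\subset\sigma_m(\omega)\}$ is open. We claim that it is dense.

Let $\omega$ have an integer period and suppose that $I\subset\sigma_m(\omega)$. By Floquet theory~\cite{Ea}, $\sigma_m(\omega)$ is the set where the trace of the monodromy lies in $[-2,2]$, and this trace is a nonconstant analytic function of $E$. At some $E\in I$ it therefore equals $2\cos\pi s$ with $s\in(0,1)$ rational. For this $E$, the monodromy over a suitable integer period $L$ is the identity.

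Let $u_1,u_2$ be the standard fundamental solutions, and extend $h\in C_0^\infty(0,L)$ periodically. By variation of constants, the monodromy for $\omega+th$ is $\Phi_t={\rm Id}+tZ+O(t^2)$, where
\[
Z=E\int_0^Lh\begin{pmatrix}u_1u_2&u_2^2\\-u_1^2&-u_1u_2\end{pmatrix}dx.
\]
The functions $u_1^2,u_1u_2,u_2^2$ are linearly independent, so we can choose $h$ with $Z={\rm diag}(1,-1)$. Since $\det\Phi_t=1$,
\[
{\rm tr}\,\Phi_t=2-\det(\Phi_t-{\rm Id})=2+t^2+O(t^3).
\]
Thus $\omega+th\in\mathcal U_{m,I}$ for small $t\neq0$, which proves the claim.

The intersection of the $\mathcal U_{m,I}$ over all $m$ and all $I$ with rational endpoints is dense, so it contains functions arbitrarily close to $1$. For these, every $\sigma_m(\omega)$ is nowhere dense, and hence so is the spectrum. Finally, $\omega(\cdot+j!)\to\omega$ uniformly as $j\to\infty$. Translating compactly supported approximate eigenfunctions by $j!$ shows that the whole spectrum is essential.
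\end{proof}

\section{Gaps for Perturbations of the Hyperbolic Plane}

Write the hyperbolic metric as $g_0=dx^2+e^{2x}dy^2$ on $\R^2$, and let $E=1/4+k^2$ with $k>0$. Multiplication by $e^{x/2}$ transforms $-\Delta_{g_0}-E$ into $-\pa_x^2-e^{-2x}\pa_y^2-k^2$ on $L^2(dx\,dy)$.

We make this operator invertible by adding two small potentials. The first depends on $x$ alone, and leaves spectrum at zero only for a discrete set of frequencies $\pm a$ in $y$. The second couples each $a$ to $-a$. Both steps use the classical mechanism of Bragg reflection. The second has to act at infinitely many scales at once, and a transcendence condition prevents different scales from interacting.

\subsection{The first perturbation}
The first spectral gap of the Mathieu operator $-\pa_x^2+q$, where $q(x)=\tau\cos(2\pi x/T)$, has endpoints $(\pi/T)^2\pm\tau/2+O(\tau^2)$. In this gap the real Floquet solutions have exactly one zero per period; see~\cite{Ea}. Take $\tau>0$ as small as we wish. Then take $T$ so close to $\pi/k$ that $k^2$ lies in the gap, and such that
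\[
\theta=e^T\quad\text{is transcendental}.
\]
Let $K=-\pa_x^2-e^{-2x}\pa_y^2+q-k^2$. The Fourier transform in $y$ decomposes $K$ into the operators
\[
K(\xi)=-\pa_x^2+\xi^2e^{-2x}+q-k^2\quad\text{on }L^2(\R),\qquad\xi\neq0.
\]
They have a common form domain and are an analytic family of type (B) \cite[Chapter VII]{Kato}. Their essential spectrum is that of $-\pa_x^2+q-k^2$, so it does not contain $0$. Both ends of $\R$ are in the limit point case, so the eigenvalues are simple. Translation by $T$ conjugates $K(\xi)$ to $K(\theta\xi)$. Set
\[
F=\{\xi\neq0:0\in\sigma(K(\xi))\}.
\]

\begin{lem}\label{fermi}
There is $a_0>0$ such that $F=\{\pm a_0\theta^j:j\in\Z\}$.
\end{lem}

\begin{proof}
For $\xi>0$ let $u_\pm(x,\xi)$ be the real solutions of $K(\xi)u=0$ that are square integrable at $\pm\infty$. They exist and are unique up to a factor, because $0$ is outside the essential spectrum of the half-line problems. The same holds for $u_+$ at $\xi=0$. Locally they can be chosen to depend smoothly on $\xi$, as one sees by imposing a boundary condition that makes the half-line operator invertible.

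Let $\vartheta_\pm(x,\xi)$ be continuous Pr\"ufer angles, so that $(u_\pm,u_\pm')$ is proportional to $(\sin\vartheta_\pm,\cos\vartheta_\pm)$. The Wronskian identity gives
\[
\pa_\xi\vartheta_\pm=\frac{2\xi}{u_\pm^2+u_\pm'^2}\int_x^{\pm\infty}e^{-2s}u_\pm(s,\xi)^2\,ds.
\]
Hence $\Theta=\vartheta_+-\vartheta_-$ is strictly increasing in $\xi>0$.

The differences $\vartheta_\pm(x+T,\theta\xi)-\vartheta_\pm(x,\xi)$ are continuous with values in $\pi\Z$, so they are constant. For $\vartheta_+$ the constant is $\pi$, since at $\xi=0$ the solution has one zero per period. For $\vartheta_-$ it is $0$. Indeed, $u_-u_-'>0$ on the connected invariant set $\{\xi^2e^{-2x}>k^2+\tau\}$, so there $\vartheta_-$ stays in an interval of length $\pi/2$. Therefore
\[
\Theta(x+T,\theta\xi)=\Theta(x,\xi)+\pi.
\]

Now $\xi\in F$ exactly when $\Theta(x,\xi)\in\pi\Z$ for some $x$, and in that case $\Theta(\cdot,\xi)$ is constant. By the last display and continuity, $\Theta$ takes a value in $\pi\Z$. So $F$ contains some $a_0>0$, and $\Theta(0,a_0\theta^j)=\Theta(0,a_0)+j\pi$ for all $j$. By strict monotonicity, $F$ has no other positive points.
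\end{proof}

For $\xi$ near $a_0$, let $\Lambda(\xi)$ be the eigenvalue of $K(\xi)$ near $0$, with a real normalized eigenfunction $\psi_\xi$ depending continuously on $\xi$. Then
\begin{equation}\label{slope}
\Lambda(a_0)=0,\qquad\Lambda'(a_0)=2a_0\|e^{-x}\psi_{a_0}\|^2>0.
\end{equation}
For small $\eta>0$ the intervals $I_a=\{\xi:|\xi-a|<\eta|a|\}$, $a\in F$, are disjoint. Let $I$ be their union. We extend $\Lambda$ and $\psi$ to $I$ by
\[
\Lambda(-\xi)=\Lambda(\theta\xi)=\Lambda(\xi),\qquad\psi_{-\xi}=\psi_\xi,\qquad\psi_{\theta\xi}(x)=\psi_\xi(x-T).
\]
Pairing the eigenvalue equation with $\psi_\xi$ gives
\begin{equation}\label{tail}
\|e^{-x}\psi_\xi\|\leq C/|\xi|\qquad(\xi\in I),
\end{equation}
with $C$ independent of $\eta$.

Let $P$ be the orthogonal projection onto the functions whose Fourier transform in $y$ is $h(\xi)\psi_\xi(x)$ with $h\in L^2(I)$. We identify its range with $L^2(I)$. It commutes with $K$, which acts on this range as multiplication by $\Lambda$. By scaling, evenness and the compactness of $[a_0,\theta a_0]$, there is $\gamma=\gamma(\eta)>0$ such that
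\begin{equation}\label{off}
\|K(1-P)u\|\geq\gamma\|(1-P)u\|
\end{equation}
for all $u$ in the domain of $K$.

\subsection{The second perturbation}
Choose a real $\chi\in C_0^\infty(0,T)$ with $\int\chi\psi_{a_0}^2=1$. For $b=\pm a_0\theta^j$ put $\chi_b(x)=\chi(x-jT)$, and define
\[
W(x,y)=\sum_{b\in F}\chi_b(x)e^{2iby}=2\sum_{j\in\Z}\chi(x-jT)\cos(2a_0\theta^jy).
\]
Both $q$ and $W$ are invariant under the isometry $(x,y)\mapsto(x+T,y/\theta)$ of $g_0$, and both are periodic in $y$ on the strip $0\leq x\leq T$. They are therefore bounded, together with each of their covariant derivatives.

\begin{lem}\label{res}
The following holds for all small $\eta$. If $a,a',b\in F$, $\xi\in I_a$ and $\xi-2b\in I_{a'}$, then either $b=a=-a'$, or $a'=a$ and $|b|<\eta|a|$.
\end{lem}

\begin{proof}
We have $|a-a'-2b|<\eta(|a|+|a'|)$, so $a'=a$ implies $|b|<\eta|a|$. Suppose that the lemma fails along a sequence $\eta\to0$. Multiplying by powers of $\theta$, we may assume that $\max(|a|,|a'|)=a_0$. A subsequence of the triples then converges to a triple $(a_*,a_*',b_*)$ in $F\cup\{0\}$, not all zero, with $a_*-a_*'=2b_*$.

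Since $\theta$ is transcendental, this relation, divided by $a_0$, is an identity of Laurent polynomials in $\theta$. Comparing coefficients, either $b_*=a_*=-a_*'\neq0$, or $b_*=0$ and $a_*=a_*'\neq0$. The points of $F$ are isolated. So eventually $b=a=-a'$ or $a=a'$ along the subsequence, a contradiction.
\end{proof}

Define $J$ on $L^2(I)$ by $(Jh)(\xi)=h(\xi-2a)$ for $\xi\in I_a$.

\begin{lem}\label{mass}
The norm of $PWP-J$ on $L^2(I)$ tends to zero as $\eta\to0$.
\end{lem}

\begin{proof}
We have
\[
(PWPh)(\xi)=\sum_{b\in F,\ \xi-2b\in I}(\chi_b\psi_{\xi-2b},\psi_\xi)\,h(\xi-2b).
\]
Let $\xi\in I_a$. The coefficient of the term $b=a$ tends to $\int\chi\psi_{a_0}^2=1$ as $\eta\to0$, and by scaling it does so uniformly in $a$ and $\xi$.

By Lemma~\ref{res}, the remaining terms preserve each $L^2(I_a)$ and have $|b|<\eta|a|$. On the support of $\chi_b$ we have $e^x\leq\theta|b|/a_0$, so~\eqref{tail} bounds their coefficients by $Cb^2/a^2$. Summing a geometric series, we see that these terms have total norm at most $C\eta^2$ on every $L^2(I_a)$, and hence on $L^2(I)$.
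\end{proof}

\begin{prop}\label{inv}
The operator $K+\delta W$ is invertible for all sufficiently small $\delta>0$.
\end{prop}

\begin{proof}
For $a\in F$ positive and $|t|<\eta a$, the operator $\Lambda+\delta J$ acts on the pair $(h(a+t),h(-a+t))$ by the matrix
\[
\begin{pmatrix}\Lambda(a+t)&\delta\\\delta&\Lambda(a-t)\end{pmatrix}.
\]
By~\eqref{slope} and scaling, if $\eta$ is small and $t\neq0$, the diagonal entries have opposite signs and their moduli differ by a factor at most $2$. Let $s$ be the larger modulus. The determinant has modulus at least $s^2/2+\delta^2$, and the norm is at most $s+\delta$. The smaller singular value is thus at least $(s^2/2+\delta^2)/(s+\delta)\geq\delta/2$.

Fix such an $\eta$, small enough that also $\|PWP-J\|\leq1/4$. Then, for every $\delta>0$,
\begin{equation}\label{on}
\|P(K+\delta W)Pu\|\geq\tfrac14\delta\|Pu\|.
\end{equation}

Let $u$ be in the domain of $K$. Put $f=(K+\delta W)u$, $u_1=Pu$, $u_2=u-u_1$ and $w=\|W\|_{L^\infty}$. Applying $1-P$ and $P$ to $f$, and using~\eqref{off} and~\eqref{on}, we get
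\[
\gamma\|u_2\|\leq\|f\|+\delta w\|u\|,\qquad\tfrac14\delta\|u_1\|\leq\|f\|+\delta w\|u_2\|.
\]
Consequently
\[
\|u\|\leq\Bigl(\frac4\delta+\frac{1+4w}\gamma\Bigr)\|f\|+\frac{(1+4w)w}\gamma\,\delta\,\|u\|.
\]
Since $\gamma$ and $w$ do not depend on $\delta$, the last term can be absorbed when $\delta$ is small. A self-adjoint operator satisfying the resulting bound is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmF}]
Let $\omega=1-(q+\delta W)/E$ and $g=\omega g_0$. Choosing first $\tau$ and then $\delta$ small, we make $g$ as close to $g_0$ as we wish. In dimension two $\Delta_g=\omega^{-1}\Delta_{g_0}$, with the same domain. Hence
\[
-\Delta_g-E=\omega^{-1}(-\Delta_{g_0}+q+\delta W-E),
\]
which is invertible by Proposition~\ref{inv}.

For $\lambda=1/4$ and $\lambda=E+1$, a normalized, weakly null Weyl sequence of $g_0$ satisfies $\limsup\|(\Delta_g+\lambda)u_j\|\leq C\lambda\|\omega-1\|_{L^\infty}$. So when $\omega$ is close to $1$, the metric $g$ has essential spectrum on both sides of $E$.
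\end{proof}

\begin{proof}[Proof of Corollary~\ref{corG}]
Choose $E>\max(1/4,C/(2\lambda))$, take $g$ from Theorem~\ref{thmF}, and let $s=\lambda/\lambda_0(g)$. As $g$ approaches $g_0$, its curvature tends uniformly to $-1$ and $s$ tends to $4\lambda<n-1$. We may therefore assume that $s>2\lambda$ and that $s^{-1}g$ has curvature in $[-(n-1),0)$. The spectrum of $s^{-1}g$ has bottom $\lambda$ and omits the point $sE>C$. This settles the case $n=2$.

For $n\geq3$, take the product with a flat $(n-2)$-torus whose first positive eigenvalue exceeds $sE$. The product has ${\rm Ric}\geq-(n-1)$, and its spectrum in $[0,sE]$ is that of the surface.
\end{proof}

\end{document}
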